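# Products of three elliptic curves and Jacobians of genus three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which products of three complex elliptic curves are isomorphic to the Jacobian of a smooth curve? We give the complete answer. The three curves must be isogenous, and this condition is sufficient except for 24 explicit types without complex multiplication and 10 explicit threefolds with complex multiplication.

*Keywords:* Abelian threefold, Jacobian, principal polarization, Hermitian lattice.
*MSC 2020:* 14H40, 14K02, 11E20, 11E39.

## 1. Introduction and main results

All varieties are defined over $\mathbb C$. We say that an Abelian variety *is a Jacobian* if it is isomorphic, without regard to polarizations, to the Jacobian of a smooth connected projective curve.

The canonical polarization of a Jacobian is indecomposable, but the underlying Abelian variety may well be a product of elliptic curves. Hayashida and Nishi [H-N] began the study of which products occur. For two factors with complex multiplication (CM) by a maximal order, they found exceptions only for $\mathbb Q(\sqrt{-m})$ with $m=1,3,7,15$. Kani [Ka1, Ka2] treated two arbitrary factors. He showed that there are fifteen exceptional CM surfaces, and he described the other exceptions in terms of Euler's idoneal numbers.

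We solve the problem for three factors. If $E_1,E_2,E_3$ are not all isogenous, their product has the form $A'\times A''$ with $\operatorname{Hom}(A',A'')=0$, so every polarization on it is decomposable. For isogenous curves the answer depends on the following invariant.

**Definition 1.1.** Let $E_1,E_2,E_3$ be isogenous elliptic curves.

(1) If they have no CM, let $d_{ik}$ be the least degree of an isogeny $E_i\to E_k$. Define positive integers $m_1,m_2,m_3$ by $d_{ik}=m_im_k$ for $i\ne k$ (see Section 3.1).

(2) If they have CM, let $m_i$ be the conductor of $\operatorname{End}(E_i)$.

The *type* of $E_1\times E_2\times E_3$ is the triple $(a,b,c)$ given by
$$a=\gcd(m_1,m_2,m_3),\qquad c=\operatorname{lcm}(m_1,m_2,m_3),\qquad abc=m_1m_2m_3 .$$

**Theorem 1.2.** *A product of three isogenous elliptic curves without CM is a Jacobian if and only if its type is not one of the following 24 types.*

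(1) $(1,1,c)$ *with* $c=1,2,3,5,6,9,11,14,15$.

(2) $(1,2,c)$ *with* $c=2,4,6,10,12,14,26$.

(3) $(1,3,3),\ (1,4,4),\ (1,6,6)$.

(4) $(2,2,2),\ (2,2,10),\ (2,2,18),\ (3,3,3),\ (6,6,6)$.

**Theorem 1.3.** *A product of three elliptic curves with CM by orders in the imaginary quadratic field $K$ of discriminant $D$ is a Jacobian if and only if none of the following holds.*

(1) $D=-3$ *and the type is* $(1,1,1)$, $(1,1,2)$, $(1,1,3)$, $(1,1,5)$, $(1,2,2)$ *or* $(1,2,4)$.

(2) $D=-4$ *and the type is* $(1,1,1)$ *or* $(1,1,3)$.

(3) $D=-8$ *or* $-11$ *and the type is* $(1,1,1)$.

*Each of these ten cases consists of a single threefold, the product of the curves $\mathbb C/(\mathbb Z+fO_K)$ for $f=a,b,c$.*

An Abelian threefold has the maximal Picard number $9$ exactly when it is isomorphic to a product of isogenous CM elliptic curves (see [Be]). This gives the following.

**Corollary 1.4.** *With exactly ten exceptions, every Abelian threefold of Picard number $9$ is a Jacobian.*

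The closest earlier result is due to Hoffmann [Ho]; see Serre's appendix to [L-S] for its geometric meaning. Hoffmann proved that $O_K$ has no indecomposable positive definite unimodular Hermitian lattice of rank $3$ precisely when $D=-3,-4,-8,-11$. This concerns the type $(1,1,1)$, and we use its non-existence part. Without CM, Lange [La] interpreted the number of principal polarizations on a product as a class number. The algorithms of [KNRR] enumerate the relevant Hermitian lattices for one given order. Theorems 1.2 and 1.3 cover all isogeny degrees, conductors and ideal classes. They are unconditional and require no machine computation.

The proof attaches to a principal polarization a rank $3$ lattice of squarefree determinant, together with a basis at finitely many primes. Decompositions correspond to the orthogonal summands that are compatible with these bases. The lattices are constructed by Kneser's gluing method [Kn], and the passage to squarefree determinant is a form of Watson's transformations [Wa].

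Section 3 sets up this correspondence and deals with all but a few local types. Theorem 1.2 is proved in Section 4 and Theorem 1.3 in Section 5. Section 6 contains the results on lattices that these proofs use; it depends only on Section 2.

## 2. Conventions

The ring $O$ is $\mathbb Z$ or $O_K$, and $F=O\otimes\mathbb Q$. A subscript $p$ denotes tensor product with $\mathbb Z_p$. An *$O$-lattice* is a finitely generated projective $O$-module with a positive definite $O$-valued Hermitian form $\langle\,,\rangle$, linear in the first variable. We write $L^\vee$ for its dual, $D_L=L^\vee/L$ for its discriminant module, and $L(n)$ for $L$ with the form multiplied by $n$.

Diagonal lattices are written $\langle n_1,\dots,n_k\rangle$, and $[x,y,z]$ has Gram matrix $\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$. For a fractional ideal $\mathfrak a$, let $L_{\mathfrak a}$ be the unimodular lattice of rank one with underlying module $\mathfrak a$. A $\mathbb Z$-lattice is *odd* if it contains a vector of odd norm, and *even* otherwise.

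The *volume* of a Hermitian module $Z$ of rank one is the positive rational number $r$ with $Z^\vee=r^{-1}Z$. Passing to a proper nonzero submodule multiplies the volume by an integer greater than $1$. Orthogonal projection multiplies it by the squared cosine of the angle.

A *summand* always means an orthogonal direct summand of rank one. Two summands of a lattice are equal or orthogonal. Indeed, the squared cosine of their angle is the trace of the product of their projections, hence an integer.

We use the following consequences of Jordan splitting ([OM], [Ja]). Suppose that $N$ has rank $3$ and $D_N\simeq O/d$ with $d$ squarefree. Then $N_p=U\perp\langle x\rangle$ with $U$ unimodular and $v_p(x)=v_p(d)$. The lattice $N_p$ has an orthogonal basis, except possibly when $p=2$ and either $N$ is an even $\mathbb Z$-lattice or $2$ ramifies in $K$. If $U$ has no orthogonal basis, the off-diagonal entry of its Gram matrix is a unit and can be scaled to $1$. So $U$ always has a Gram matrix with entries in $\mathbb Z_p$.

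By Oort and Ueno [O-U], an Abelian threefold is a Jacobian if and only if it has an indecomposable principal polarization.

## 3. A lattice criterion

### 3.1. Frames

Let $A=E_1\times E_2\times E_3$ have type $(a,b,c)$. Put $O=\mathbb Z$ if there is no CM, and $O=O_K$ otherwise. Using isogenies, identify the spaces $H_1(E_i,\mathbb Q)$ with one space $H$. We choose a lattice $T\subset H$ and, for each $p$, three lattices $T_i\supset T_p$ of index $p^{e_i}$, where $e_i=v_p(m_i)$.

* *Without CM.* The lattices $H_1(E_i,\mathbb Z_p)$ give three vertices of the Bruhat–Tits tree of $PGL(H_p)$, at mutual distances $v_p(d_{ik})$. Choose $T$ so that $T_p$ represents their median for every $p$. The three vertices lie at distances $e_i$ from the median. They are represented by lattices $T_i$ for which the groups $T_i/T_p$ are cyclic and intersect pairwise trivially.

* *With CM.* Take $H=K$, $T=O$ and $T_i=p^{-e_i}R_{e_i}$, where $R_e=\mathbb Z_p+p^eO_p$. Proper ideals of quadratic orders are locally principal, so $H_1(E_i,\mathbb Z_p)$ is a $K_p^\times$-multiple of $T_i$.

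At each prime separately, renumber so that $e_1\le e_2\le e_3$. These are then the valuations of $a,b,c$. We call the word $e_1e_2e_3$ the *symbol* at $p$.

Let $E_0$ be the elliptic curve with lattice $T$, let $\psi_0$ be its principal Riemann form, and put $V=\operatorname{Hom}(E_0,A)\otimes\mathbb Q$. Every full $\mathbb Z$-lattice $\Lambda\subset V\otimes_FH$ defines an Abelian threefold $A_\Lambda$, whose isomorphism class depends only on the $GL(V)$-orbit of $\Lambda$. Its principal polarizations are the positive definite Hermitian forms $(\,,)$ on $V$ for which $\Lambda$ is self-dual under
$$\psi(v\otimes x,w\otimes y)=\psi_0((v,w)x,y).$$
Such a polarization is decomposable if and only if the orthogonal projection onto some line of $V$ preserves $\Lambda$.

Put $M(\Lambda)=\{v\in V: v\otimes T\subset\Lambda\}$. We consider those $\Lambda$ which at every $p$ have the form
$$\Lambda_p=\bigoplus_{i=1}^3u_i\otimes T_i\tag{3.1}$$
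for a basis $u_1,u_2,u_3$ of $V_p$. Then $M(\Lambda)_p=\bigoplus O_pu_i$. The lattice $\Lambda_A=H_1(A,\mathbb Z)$ has this form, and the others are the lattices $g\Lambda_A$ with $g\in GL(V\otimes\widehat{\mathbb Z})$.

**Lemma 3.1.** *If $\det g\in F^\times(\widehat{\mathbb Z}+a\widehat O)^\times$, then $A_{g\Lambda_A}\simeq A$.*

*Proof.* In the bases (3.1), the stabilizer of $\Lambda_A$ contains $\operatorname{diag}(x,1,1)$ for all $x\in(\widehat{\mathbb Z}+a\widehat O)^\times$. So we may assume $\det g=1$. The stabilizer is open, and the claim follows from strong approximation for $SL_3$ over $F$. ∎

Without CM the hypothesis always holds. In particular, the $p$-parts of the factors may be permuted independently without changing $A$. For two factors this is the Atkin–Lehner symmetry of decompositions described by Ma [Ma, Section 4.2].

For each $p$, let $\sigma_p\in\{0,1\}$ be the parity shared by at least two of the $e_i$. Define $\varepsilon_i\in\{0,1\}$ by $\varepsilon_i\equiv e_i-\sigma_p \pmod 2$. At most one $\varepsilon_i$ equals $1$. Let $d$ be the product of the primes at which one does, and put $m=\prod p^{\sigma_p}$.

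**Definition 3.2.** An $O$-lattice $N$ of rank $3$ is *admissible* if $D_N\simeq O/d$ and $N$ has the same Steinitz class as $M(\Lambda_A)$. A *frame* of $N$ at $p$ is a basis $f_1,f_2,f_3$ of $N_p$ with two properties:

(1) $\langle f_i,f_k\rangle=0$ whenever $T_i\ne T_k$;

(2) for each $i$, the Gram matrix of $\{f_k:T_k=T_i\}$ is $p^{\varepsilon_i}$ times an invertible matrix over $\mathbb Z_p$.

Any orthogonal basis, suitably ordered, is a frame. Given frames at the primes dividing $c$, identify $N\otimes\mathbb Q$ with $V$ and put $(\,,)=m\langle\,,\rangle$. Define $\Lambda$ by (3.1) with
$$u_i=p^{(e_i-\sigma_p-\varepsilon_i)/2}f_i ,\tag{3.2}$$
and by $\Lambda_p=N_p\otimes T_p$ for $p\nmid c$. Since $\psi_0(T_i,T_i)=p^{-e_i}\mathbb Z_p$, the lattice $\Lambda$ is self-dual. A summand of $N$ is *broken at $p$* if its projection does not preserve $\Lambda_p$.

**Proposition 3.3.**

(1) *The polarization of $A_\Lambda$ is indecomposable if and only if every summand of $N$ is broken at some prime.*

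(2) *If this holds for some admissible $N$ and some frames, then $A$ is a Jacobian.*

(3) *Without CM, every principal polarization of $A$ arises from an admissible lattice with frames.*

*Proof.* (1) Let $M=M(\Lambda)$, and take its dual with respect to $(\,,)$. Checking each block of the frame gives
$$N_p=\sum_{j\in\mathbb Z}\bigl(p^{-j}M_p\cap p^{\,j+\sigma_p}M_p^\vee\bigr).\tag{3.3}$$
An orthogonal projection preserving $\Lambda$ preserves $M$ and $M^\vee$, hence $N$. This proves (1).

(2) Write $\Lambda=g\Lambda_A$. Without CM, apply Lemma 3.1. With CM, the modules $M(\Lambda)$, $N$ and $M(\Lambda_A)$ have the same Steinitz class. Hence $x\det g\in K^\times$ for some $x\in\widehat O^\times$.

Choose a summand $Y_p$ of each $N_p$, taking the localizations of a summand of $N$ if $N$ has one. Let $\gamma_p$ act as $\bar x_p$ on $Y_p$ and as $x_p$ on $Y_p^\perp$. Then $\gamma$ multiplies the form by the unit $x\bar x$, so $\gamma\Lambda$ is self-dual. Moreover $\gamma$ preserves $N$ and commutes with the projections onto all summands of $N$. By (3.3), $\gamma\Lambda$ is still indecomposable. Since $\det\gamma=x\cdot x\bar x$, Lemma 3.1 gives $A_{\gamma\Lambda}\simeq A$.

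(3) Write $\Lambda_A$ as in (3.1). For $i\ne k$ we have $\psi_0(T_i,T_k)=p^{-e_i-e_k}\mathbb Z_p$. Therefore
$$(u_i,u_i)=p^{e_i}x_i,\qquad (u_i,u_k)=p^{e_i+e_k}y_{ik},\qquad x_i,y_{ik}\in\mathbb Z_p .$$
Self-duality means that the Gram determinant has valuation $e_1+e_2+e_3$. Hence $x_i$ is a unit whenever $e_i>0$. For such $i$, the substitutions $u_k\mapsto u_k-p^{e_k}y_{ik}x_i^{-1}u_i$ make $u_i$ orthogonal to the other two vectors. They preserve (3.1), because $p^{e_k}T_k\subset T_i$.

After all such $u_i$ have been split off, the remaining block is unimodular. Now (3.3) defines $N$, with the form $m^{-1}(\,,)$, and (3.2) defines its frames. ∎

### 3.2. Breaking summands

For $i\ne k$, the module $\{x\in F_p:xT_i\subset T_k\}$ equals $p^{e_i}\mathbb Z_p$ without CM, and $p^{\max(0,e_i-e_k)}R_{\min(e_i,e_k)}$ with CM. So an endomorphism $\pi$ with $\pi(f_i)=\sum_k\pi_{ki}f_k$ preserves $\Lambda_p$ if and only if $\pi_{ii}T_i\subset T_i$ and $\pi_{ki}\in J_{ik}$ for all $i\ne k$, where
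$$J_{ik}=\begin{cases}p^{(e_i+e_k+\varepsilon_i-\varepsilon_k)/2}\,\mathbb Z_p&\text{without CM},\\ p^{(|e_i-e_k|+\varepsilon_i-\varepsilon_k)/2}\,R_{\min(e_i,e_k)}&\text{with CM}.\end{cases}\tag{3.4}$$

Let $g_1,g_2,g_3$ be an orthogonal frame with norms $n_1,n_2,n_3$. Call a pair $\{i,k\}$ *free* if $e_i+e_k\ge3$, or if $e_i+e_k=2$ and one of the following holds:

* (i) $O=\mathbb Z$ and $p\ge5$;
* (ii) $O=\mathbb Z$, $p=3$ and $n_i\equiv n_k \pmod 3$;
* (iii) $O=O_K$, and $p$ is odd or not inert.

**Lemma 3.4.** *If $\{i,k\}$ is free, then $g_i,g_k$ can be replaced by another orthogonal basis of their span so that the lines of $g_i$ and $g_k$ are broken for the new frame. If this operation is then applied to a different pair which is free in the new frame, all three original lines are broken.*

*Proof.* Assume $\varepsilon_i\le\varepsilon_k$. We first find $t\in O_p\setminus J_{ik}$ such that $\nu=1+t\bar t\,n_k/n_i$ is a unit.

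If $\varepsilon_i<\varepsilon_k$, then $\nu$ is always a unit and $J_{ik}\ne O_p$. If $\varepsilon_i=\varepsilon_k$ and $e_i+e_k\ge4$, then $J_{ik}\not\supset pO_p$, and we take $t\in pO_p\setminus J_{ik}$.

Now let $e_i+e_k=2$. In (i) and (ii) we have $J_{ik}=p\mathbb Z_p$. In (i) at most two nonzero residues of $t$ are excluded, and in (ii) we take $t=1$. In (iii) we have $J_{ik}\subset R_1$. If $p$ is not inert, take $t\notin pO_p$ with $p\mid t\bar t$. If $p$ is odd and inert, the congruence $t\bar t\equiv n_i/n_k$ has $p+1$ solutions in $\mathbb F_{p^2}$, and at most two of them lie in $\mathbb F_p$.

Put
$$f_i=g_i+tg_k,\qquad f_k=g_k-\bar t\,(n_k/n_i)\,g_i .$$
These vectors are orthogonal, with norms $\nu n_i$ and $\nu n_k$. The projections onto $g_i$ and $g_k$ have $\pi_{ki}=\mp t/\nu\notin J_{ik}$, so both lines are broken.

The second operation breaks the third line. It leaves these two coefficients unchanged if it involves $i$, and multiplies them by a unit of $\mathbb Z_p$ if it involves $k$. ∎

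**Proposition 3.5.** *The threefold $A$ is a Jacobian unless its symbol at every prime occurs in the following table.*

| Case | Symbols |
|---|---|
| no CM, $p=2$ | $000,\ 001,\ 011,\ 012,\ 022,\ 111$ |
| no CM, $p=3$ | $000,\ 001,\ 011,\ 012,\ 002,\ 111$ |
| CM, $p=2$ inert | $000,\ 001,\ 011,\ 012$ |
| all other cases | $000,\ 001,\ 011$ |

*Proof.* Take for $N$ an admissible orthogonal sum of rank one lattices of volumes $1,1,d$. It has frames at all primes. Suppose that the symbol at $p$ is not listed, and let $g_1,g_2,g_3$ generate the three summands at $p$. It suffices to break all three.

If $e_1+e_3\ge3$, or if $e_1+e_3=2$ and (i) or (iii) holds, apply Lemma 3.4 to $\{1,3\}$ and $\{2,3\}$. Three cases remain.

*No CM, $p=3$, symbol $022$.* Two of the three norms are congruent modulo $3$. Number them $1$ and $3$, and use the same two pairs.

*No CM, $p=2$, symbol $002$.* Let $f_3=g_1+g_2+g_3$, and let $f_1,f_2$ be a basis of $f_3^\perp$. The projection onto $g_k$ sends $f_3$ to $g_k\notin\mathbb Z_2f_3+2N_2$, whereas $J_{31}=J_{32}=2\mathbb Z_2$.

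*CM, $p=2$ inert, symbol $002$, $022$ or $111$.* Scale the $g_k$ to have norm $1$, and let $\omega\in O_2$ be a primitive cube root of unity. Take the orthogonal frame $f_j=\lambda_j\sum_k\omega^{jk}g_k$ with $(\lambda_1,\lambda_2,\lambda_3)=(1,1,\omega)$. The projection onto $g_k$ has
$$\pi_{21}=\omega^{-k}/3,\qquad \pi_{31}=\omega^{k-1}/3 .$$
For $002$ and $022$ we get $\pi_{31}\notin J_{13}=2O_2$. For $111$ the two coefficients cannot both lie in $R_1$. ∎

## 4. The case without complex multiplication

We may assume that all symbols occur in Proposition 3.5. Call a prime *thin* if its symbol is $000$ or $001$. An odd admissible lattice has frames at all primes. So does an even one if the symbol at $2$ is $001$.

### 4.1. Construction of Jacobians

**Lemma 4.1.** *Let $N=\mathbb Zw\perp B$ be admissible, with $B$ indecomposable and $\langle w,w\rangle=r$. Its only summand $\mathbb Zw$ can be broken at $p$ in each of the following cases.*

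(1) *$p=3$ and the symbol is $002$ or $111$.*

(2) *The symbol is $012$ and $N$ is odd.*

(3) *$p=2$, and either the symbol is $022$, or it is $111$ and $B$ is even.*

(4) *The symbol is $011$, $p\nmid r$, and either $p\ge5$, or $p=3$ and $B$ represents $r$ modulo $3$.*

*Proof.* Consider first case (3) with $B$ even. For any orthogonal frame we have $w\equiv f_1+f_2+f_3 \pmod 2$. All $\pi_{ki}$ are then odd, so $\mathbb Zw$ is broken.

In all other cases $w$ belongs to a free pair of a suitably ordered orthogonal frame, and Lemma 3.4 applies. In (1) this is because the unimodular binary lattice $B_3$ represents $r$ modulo $3$. In (2), (3) and (4) use the pair with exponents $\{1,2\}$, $\{2,2\}$ and $\{1,1\}$ respectively. ∎

By Theorem 6.1 and Proposition 3.3, $A$ is a Jacobian unless
$$d\in\{1,2,3,5,6,10,11,14,15,26\}.$$
For $d=10$ or $26$ it is also a Jacobian if $2$ is thin, since an even indecomposable lattice can then be used.

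For each remaining $d$, the table gives lattices $N$ and conditions under which all their summands can be broken. The last column lists the types that are not covered.

| $d$ | $N$ | Condition | Remaining types |
|---|---|---|---|
| 1 | $\langle1,1,1\rangle$ | $022$ at $2$, and $3$ not thin | $(1,1,1)$, $(1,1,9)$, $(3,3,3)$, $(1,4,4)$, $(2,2,2)$, $(2,2,18)$, $(6,6,6)$ |
| 2 | $\langle1,1,2\rangle$ | $3$ not thin | $(1,1,2)$, $(1,2,2)$, $(1,2,4)$ |
| 3 | $\langle1,1,3\rangle$ | $012$ at $3$ | $(1,1,3)$, $(1,3,3)$ |
| | $\langle1\rangle\perp[2,1,2]$ | $2$ not thin | |
| 5 | $\langle1\rangle\perp[2,1,3]$ | $022$ at $2$, or an odd prime not thin | $(1,1,5)$, $(2,2,10)$ |
| 6 | $\langle1,1,6\rangle$ | $012$ at $3$; or $011$ at $3$ and $012$ at $2$ | $(1,1,6)$, $(1,2,6)$, $(1,2,12)$, $(1,6,6)$ |
| | $\langle2\rangle\perp[2,1,2]$ | $011$ at $3$ and $001$ at $2$ | |
| 10 | $\langle2\rangle\perp[2,1,3]$ | $012$ at $2$, or an odd prime not thin | $(1,2,10)$ |
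| 11 | $\langle1\rangle\perp[2,1,6]$ | some prime not thin | $(1,1,11)$ |
| 14 | $\langle1\rangle\perp[3,1,5]$ | $012$ at $2$, or an odd prime not thin | $(1,1,14)$, $(1,2,14)$ |
| 15 | $\langle1\rangle\perp[4,1,4]$ | some prime not thin | $(1,1,15)$ |
| 26 | $\langle2\rangle\perp[2,1,7]$ | $012$ at $2$, or an odd prime not thin | $(1,2,26)$ |

The rows with a binary component follow from Lemma 4.1. In the four rows with $N=\langle1,1,d\rangle$, the two vectors of norm $1$ can be made a free pair at $3$, so their lines can be broken there. The third line is treated as follows.

* For $d=2$, the first operation (with $t=1$) produces two vectors of norm $2$. A second pair is therefore free at $3$.
* If the symbol at $3$ is $012$, the pair with exponents $\{1,2\}$ is a second free pair.
* In the other cases the symbol at $2$ is $022$ or $012$, and the third line can be placed in a free pair at $2$.

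The last column is the list in Theorem 1.2. Hence products of all other types are Jacobians.

### 4.2. The exceptional types

Let $A$ have one of the 24 types. Take any principal polarization, with its lattice $N$ and frames from Proposition 3.3(3). If the symbol at $2$ is $011$ or $012$, then $N$ is odd. So in every case $N$ has a summand, by Theorem 6.1. We must find one that is broken nowhere.

The projection onto a summand $\mathbb Zw$ preserves $N$ and $N^\vee$. This gives the conditions (3.4) for all pairs with $e_i+e_k\le1$. In particular, nothing is broken at a thin prime.

Write $w=\sum w_if_i$, so that $\pi_{ki}=w_k\langle f_i,w\rangle/\langle w,w\rangle$. By (3.4), $\mathbb Zw$ is also unbroken at $p$ in the following situations.

* **(A)** Symbol $011$, and $p\mid\langle w,w\rangle$. Here $p$ divides both $w_2$ and $w_3$.
* **(B)** Symbol $011$, and either $p=2$, or $p=3$ and the plane spanned by $f_2,f_3$ is isotropic modulo $3$. The only anisotropic lines of this plane modulo $p$ are its two axes, so either (A) applies or $p\mid w_2w_3$.
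* **(C)** $p=2$, symbol $012$, $\langle w,w\rangle$ odd and $w_3$ even.
* **(D)** $p=2$, symbol $022$, and $w\equiv f_1\pmod 2$.
* **(E)** Symbol $111$, and $w$ is proportional to some $f_i$ modulo $p$.
* **(F)** $p=3$, symbol $002$, and $3\mid w_3$.

Suppose that $N_2$ is unimodular with an orthogonal frame. Then $w$ is congruent modulo $2$ to some $f_i$ or to $f_1+f_2+f_3$, and the latter happens only if $w^\perp$ is even. Note also that the only indecomposable binary lattices of determinant at most $6$ are $[2,1,2]$ and $[2,1,3]$.

*Types $(1,1,c)$ and $(1,2,c)$ with $c$ squarefree.* No summand is broken, by (B).

*Type $(1,3,3)$.* Either $N=\langle1,1,3\rangle$ and (A) applies, or $N=\langle1\rangle\perp[2,1,2]$ and (B) applies.

*Type $(1,6,6)$.* Since $N$ is odd, it is $\langle1,1,6\rangle$ or $\langle1,2,3\rangle$. The summand of norm divisible by $3$ is unbroken, by (A) at $3$ and (B) at $2$.

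*Types $(1,2,4)$ and $(1,2,12)$.* Again $N$ is odd, hence diagonal. Its two summands of odd norm reduce to the two axes of the plane $N_2/(2N_2+\mathbb Z_2f_2)$. One of them satisfies (C).

*Type $(1,4,4)$.* Here $N=\langle1,1,1\rangle$. Its summands reduce to the three axes modulo $2$, so one satisfies (D).

*Types $(2,2,2)$ and $(2,2,10)$.* The lattice is $\langle1,1,1\rangle$, $\langle1,1,5\rangle$ or $\langle1\rangle\perp[2,1,3]$. Every summand has odd complement and so satisfies (E).

*Types $(1,1,9)$, $(2,2,18)$, $(3,3,3)$ and $(6,6,6)$.* Here $N$ has an orthonormal basis $g_1,g_2,g_3$, and as before no summand is broken at $2$. A vector whose norm is prime to $3$ has a coordinate divisible by $3$. Applying this to $f_3$ gives (F) for the symbol $002$.

For the symbol $111$, we are done by (E) if $f_1\equiv\pm g_k \pmod 3$ for some $k$. Otherwise we may assume $f_1\equiv g_1+g_2$. The plane $f_1^\perp$ is then isotropic modulo $3$, and its only anisotropic lines are those of $g_1-g_2$ and $g_3$. So $g_3$ satisfies (E).

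This proves Theorem 1.2. ∎

## 5. The case of complex multiplication

### 5.1. Construction of Jacobians

We may again assume that all symbols occur in Proposition 3.5. By the Jordan splittings of Section 2, every admissible lattice then has frames at all primes. Moreover, the primes dividing $d$ are exactly those with symbol different from $000$.

By Theorem 6.2 and Proposition 3.3, $A$ is a Jacobian unless $(D,d)$ belongs to the list (6.1). This leaves the ten cases of Theorem 1.3 and three others. Those three have type $(1,d,d)$, with $(D,d)=(-3,3)$, $(-4,3)$ or $(-3,5)$.

For them take $N=\langle1\rangle\perp(B_0\otimes O)$, where $B_0=[2,1,2]$ if $d=3$ and $B_0=[2,1,3]$ if $d=5$. The binary component is indecomposable by Lemma 6.3. The only summand $\langle1\rangle$ lies in the free pair with exponents $\{1,1\}$ at $p=d$. It can therefore be broken, and $A$ is a Jacobian.

### 5.2. The exceptional threefolds

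In the ten cases we have $a=1$, and $K$ has class number one. By Lemma 3.1 the type determines $A$.

Take a principal polarization, and put $\Lambda=\Lambda_A$ and $M=M(\Lambda)$. Then $M$ is the largest $O$-submodule of $\Lambda$. By self-duality $M^\vee=O\Lambda$, so $D_M\simeq O/b\oplus O/c$.

For the type $(1,1,1)$, the lattice $\Lambda=M$ is unimodular, and it is decomposable by Hoffmann's theorem. In the other cases it suffices to find $v\in M$ of norm $1$, since $v\otimes T$ is then unimodular and splits off from $\Lambda$.

*Type $(1,1,c)$.* Theorem 6.2(2) gives such a vector.

*Type $(1,2,2)$.* The lattice $M^\vee(2)$ is integral with discriminant module $O/2$. By Theorem 6.2(2) it is $\langle1,1,2\rangle$. Hence $M\simeq\langle2,2,1\rangle$.

*Type $(1,2,4)$.* Since $2$ is inert, $M_2$ has an orthogonal basis $u_1,u_2,u_3$ whose norms have valuations $0,1,2$. Adjoining $u_3/2$ gives a lattice $N$ with $D_N\simeq O/2$. So $N\simeq\langle1,1,2\rangle$, with basis $g_1,g_2,g_3$ say.

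The lattice $M$ contains $2N$ and the radical of the form on $N/2N$. Its image in the quotient $\mathbb F_4g_1\oplus\mathbb F_4g_2$ is the anisotropic line spanned by $u_1$. The only anisotropic lines for $x\bar x+y\bar y$ over $\mathbb F_4$ are the two axes. Thus $g_1$ or $g_2$ lies in $M$.

This proves Theorem 1.3. ∎

## 6. Indecomposable lattices of rank three

In this section $d$ is any squarefree positive integer.

**Theorem 6.1.** *An indecomposable $\mathbb Z$-lattice of rank $3$ and determinant $d$ exists if and only if $d\notin\{1,2,3,5,6,11,14,15\}$. An odd one exists if and only if, in addition, $d\notin\{10,26\}$.*

The first assertion belongs to the classical theory of indecomposable forms of given determinant, developed by Erdős and Ko [E-K], Kneser [Kn] and Zhu [Zh]. We prove it together with the refinement on parity.

**Theorem 6.2.** *Let $O=O_K$, and consider the following pairs $(D,d)$:*
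$$(-3,1),\ (-3,2),\ (-3,3),\ (-3,5),\ (-4,1),\ (-4,3),\ (-8,1),\ (-11,1).\tag{6.1}$$

(1) *Outside this list, every Steinitz class contains an indecomposable $O$-lattice $N$ of rank $3$ with $D_N\simeq O/d$.*

(2) *For the pairs in the list with $d>1$, every rank $3$ lattice with $D_N\simeq O/d$ contains a vector of norm $1$. For $(-3,2)$ the only such lattice is $\langle1,1,2\rangle$.*

### 6.1. Two gluing constructions

Let $\ell$ be an odd prime. Let $B_0=[\alpha,1,\beta]$ with $\alpha,\beta\ge2$ and $\alpha\beta-1=\ell$, and put $B=B_0\otimes L_{\mathfrak a}$. Then $D_B\simeq O/\ell$ and $B^\vee(\ell)\simeq B$.

**Lemma 6.3.** *Every rank one sublattice of $B$ has volume at least $2$. Those of volume $2$ are the lattices $\rho\otimes L_{\mathfrak a}$ with $\rho\in B_0$ of norm $2$. In particular, $B$ is indecomposable.*

*Proof.* The norm of $(x,y)\in L_{\mathfrak a}^2$ is $(\alpha-1)|x|^2+(\beta-1)|y|^2+|x+y|^2$. So the volume of a rank one sublattice is $(\alpha-1)k_1+(\beta-1)k_2+k_3$, where the integers $k_i$ are the volumes of its images in $L_{\mathfrak a}$ under $x$, $y$ and $x+y$. At least two of them are nonzero. Volume $2$ forces one to vanish and the other two to equal $1$. Finally, a decomposition of $B$ would have volumes $1$ and $\ell$. ∎

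Suppose that $\ell\nmid d$, and put $W=L_{\mathfrak b}(\ell d)$. A *gluing* is an anti-isometry $D_B\to\ell^{-1}W/W$. One exists whenever
$$\alpha\langle x,x\rangle+d\langle y,y\rangle\equiv0\pmod\ell\tag{6.2}$$
for some generators $x,y$ of $L_{\mathfrak a},L_{\mathfrak b}$ at $\ell$. Its graph defines an overlattice $N$ of $B\perp W$ with $D_N\simeq O/d$ and Steinitz class $[\mathfrak a^2\mathfrak b]$.

**Lemma 6.4.**

(1) *If $d>\ell^2/8$, then $N$ is indecomposable.*

(2) *If $(\ell,d)=(3,1)$ or $(5,3)$, at most $|O^\times|$ gluings give a decomposable lattice.*

*Proof.* Let $Z$ be a summand of volume $r$, and write $d=rs$. The projection of $Z$ to $\ell^{-1}W$ has volume $kd/\ell$ for an integer $k\ge0$. The projection of $Z^\vee\subset N^\vee$ to $B^\vee$ has volume $q/\ell$, where $q=0$ or $q\ge2$. The two squared cosines add up to $1$, which gives
$$ks+qr=\ell .$$
If $k=0$, then $Z$ is a summand of $B$, contrary to Lemma 6.3. If $q=0$, then $Z\subset W$, contrary to $r\le d$. Hence $\ell\ge s+2r\ge\sqrt{8d}$. This proves (1).

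In (2) the equation forces $r=k=1$ and $q=2$. So $Z$ is the graph of a module isomorphism $\rho\otimes L_{\mathfrak a}\to\ell^{-1}W$, where $\rho$ is a minimal vector of $B_0^\vee$. This isomorphism induces the gluing. The minimal vectors of $B_0^\vee$ are congruent up to sign modulo $B_0$, so at most $|O^\times|$ gluings arise in this way. ∎

Now suppose that $d=\ell d'$. Put $W=W_1\perp W_2\perp W_3$ with $W_1=W_2=L_{\mathfrak a}(\ell)$ and $W_3=L_{\mathfrak b}(d)$. Let $x_1,x_2\in L_{\mathfrak a}$ and $y\in L_{\mathfrak b}$ be generators at $\ell$ such that
$$\langle x_1,x_1\rangle+\langle x_2,x_2\rangle+d'\langle y,y\rangle\equiv0\pmod\ell .\tag{6.3}$$
With $v=(x_1,x_2,y)$, the lattice $N=W+O\,v/\ell$ is integral. It has $D_N\simeq O/d$ and Steinitz class $[\mathfrak a^2\mathfrak b]$.

**Lemma 6.5.** *If $d'>\ell^2/8$, this lattice $N$ is indecomposable.*

*Proof.* Let $Z$ be a summand of volume $r$. Let $\pi$ and $\pi_i$ be the projections onto the lines of $Z$ and $W_i$. Both $\pi$ and $\ell\pi_i$ preserve $N$. So the numbers $n_i=\ell\operatorname{tr}(\pi_i\pi)$ are nonnegative integers with sum $\ell$, and $\pi_i(Z)$ has volume $rn_i/\ell$.

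Suppose that $n_i=0$. Since each component of $v$ is a generator at $\ell$, we get $Z\subset W_j\perp W_k$, where $\{i,j,k\}=\{1,2,3\}$. Hence $Z=W_j$, say. This is impossible, because $\pi_j(v/\ell)\notin W_j$. So all $n_i$ are positive.

Let $p\mid d'$, so that $N_p=W_p$. If $p\mid r$, then $Z_p\subset pN_p^\vee$, and $p$ divides $n_1$ and $n_2$. If $p\nmid r$, then $p\mid n_3$. Writing $r'=\gcd(r,d')$, we obtain $\ell\ge2r'+d'/r'\ge\sqrt{8d'}$. ∎

### 6.2. Proof of Theorem 6.1

*Existence.* Over $\mathbb Z$, condition (6.2) says that $-\alpha d$ is a square modulo $\ell$. For each of the following primes, one of the two lattices satisfies it whenever $\ell\nmid d$.

| $\ell$ | $B_0$ | Indecomposable for |
|---|---|---|
| 11 | $[2,1,6]$, $[3,1,4]$ | $d>15$ |
| 17 | $[2,1,9]$, $[3,1,6]$ | $d>36$ |
| 29 | $[2,1,15]$, $[5,1,6]$ | $d>105$ |

The resulting lattice is odd if $B_0$ is odd or $d$ is odd. For $\ell=17$ the conic (6.3) has $18$ points, and at most $6$ of them have a zero coordinate. So Lemma 6.5 gives an odd indecomposable lattice whenever $17\mid d$ and $d>612$.

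The primes $17$ and $29$ thus leave only $d\le36$ and $d=51,85,102,493$. For these we use Lemma 6.4 as follows.

* $\ell=11$ covers the odd values $d>15$ other than $33$. It also covers $d=26$, and $d=30$ with $B_0=[3,1,4]$.
* $\ell=5$ with $B_0=[2,1,3]$ covers $d=7,13,22,33,102$.
* $\ell=13$ with $B_0=[2,1,7]$ covers $d=34$.
* $\ell=3$ with $B_0=[2,1,2]$ covers $d=10$.

All these lattices are odd, except for $d=10$ and $26$.

*Non-existence.* By Selling reduction (see [C-S]), a rank $3$ lattice is generated by four vectors with sum zero and pairwise nonpositive inner products. Regard the negatives of these inner products as edge weights of a graph on four vertices. A cut vertex gives an orthogonal decomposition. So the graph of an indecomposable lattice contains a $4$-cycle, with successive weights $w,x,y,z\ge1$ and diagonal weights $s,t\ge0$. By the matrix-tree theorem the determinant is
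$$wxy+wxz+wyz+xyz+s(w+x)(y+z)+t(w+z)(x+y)+st(w+x+y+z).$$
This increases in each variable. Its values up to $26$ are as follows.

| Cycle weights | Determinants |
|---|---|
| $1,1,1,1$ | multiples of $4$ |
| $1,1,1,2$ | $7,13,19,24,25$ |
| $1,1,1,3$ | $10,18,26$ |
| $1,1,1,z$ with $z\ge4$ | $13,16,19,22,23,25$ |
| all others | $12,17,20,21,22,24$ |

None of the eight excluded values occurs. The values $10$ and $26$ occur only with cycle weights $1,1,1,3$ and $s,t$ even. In that case all four generators have even norm, so the lattice is even. ∎

### 6.3. Proof of Theorem 6.2

(1) Fix an ideal class $\mathfrak c$. We first show that, if $D\ne-\ell$, the congruences (6.2) and (6.3) can be solved with $[\mathfrak a^2\mathfrak b]=\mathfrak c$. Taking $x_1=x_2$ in (6.3), we only need to prescribe the ratio $\langle x,x\rangle/\langle y,y\rangle$ in $\mathbb F_\ell^\times$.

If $\ell$ is unramified, the norm is surjective on units, and any $\mathfrak a$ will do. If $\ell$ is ramified, the norms of the generators of $L_{\mathfrak a}$ fill the square class given by the genus character $\chi_\ell(\mathfrak a)$. This character is nontrivial because $D\ne-\ell$. Since $\chi_\ell(\mathfrak b)=\chi_\ell(\mathfrak c)$, a suitable $\mathfrak a$ exists.

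*Case $D=-3$.* Lemmas 6.4 and 6.5 with $\ell=5$ cover every $d$ other than $1,2,3,5,10,15$. Lemma 6.4 with $\ell=7$ and $B_0=[2,1,4]$ covers $10$ and $15$.

*Case $D\ne-3$.* The two lemmas with $\ell=3$ cover every $d$ other than $1$ and $3$. For these two values we may assume $D\ne-4$, so that $|O^\times|=2$.

The gluings form a torsor under $\{z\in O/\ell:z\bar z=1\}$. This group has order $\ell-1$, $\ell+1$ or $2\ell$, according as $\ell$ is split, inert or ramified. Hence Lemma 6.4(2) settles $d=3$, and it settles $d=1$ unless $3$ splits.

Let $d=1$ and $3O=\mathfrak p\bar{\mathfrak p}$ with $\mathfrak p\neq\bar{\mathfrak p}$. If the class number is one, then $3$ is a norm from $O$, so $D=-8$ or $-11$. Otherwise choose unimodular rank one lattices $W_1,W_2,W_3$ whose classes are not all equal and have product $\mathfrak c[\bar{\mathfrak p}\mathfrak p^{-1}]$. Put $W=W_1\perp W_2\perp W_3$. Let $W'$ be the kernel of a homomorphism $W\to O/\mathfrak p$ that is nonzero on each $W_i$. Let $N$ agree with $W'$ at $\mathfrak p$, with $W'^\vee$ at $\bar{\mathfrak p}$, and with $W$ elsewhere. Then $N$ is unimodular of class $\mathfrak c$.

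A summand $Z$ of $N$ projects into each $\bar{\mathfrak p}^{-1}W_i$, and these modules have volume $1/3$. If all three projections are nonzero, they are isomorphisms, because their volumes add up to $1$. This contradicts the choice of classes. If one projection vanishes, then $Z\subset N\cap W=W'$. Being unimodular, $Z$ is then one of the $W_i$. But none of these lies in $W'$. So $N$ is indecomposable.

(2) We use the fact that a unimodular $O$-lattice has an orthonormal basis in each of two cases.

* $D=-3$ and the rank is at most $5$. This is due to Feit [Fe].
* $D=-4$, the rank is $4$, and some vector has odd norm. Indeed, the real part of the form defines an odd unimodular $\mathbb Z$-lattice of rank $8$, which is $\mathbb Z^8$ by [Kn].

For $(-3,2)$, $(-3,5)$ and $(-4,3)$ the prime $d$ is inert, so $N$ can be glued to $\langle d\rangle$ to form a unimodular lattice. Thus $N=w^\perp$ for a vector $w\in\langle1,1,1,1\rangle$ of norm $d$. Such a vector has a zero coordinate; for $d=5$ this holds because $2$ is not a norm when $D=-3$. So $N$ contains a vector of norm $1$. For $d=2$, the vector $w$ has two unit coordinates, and $N\simeq\langle1,1,2\rangle$.

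For $(-3,3)$ the discriminant form of $N$ is $\pm x\bar y/3$. So $N$ can be glued to $\langle3\rangle$ or to $[2,1,2]\otimes O$, giving a unimodular lattice of rank $4$ or $5$. In an orthonormal basis, a vector of norm $3$ involves at most three coordinates. The same is true of a pair of non-orthogonal vectors of norm $2$. Hence $N$ contains one of the basis vectors. ∎
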